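\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Uniqueness with a single incident wave for sound-hard\\
and penetrable surfaces in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether one time-harmonic wave determines a scattering surface in two
dimensions when the boundary condition is of Neumann type. We prove that one
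plane wave or one point source, measured on an arbitrarily short segment,
determines any sound-hard locally rough surface of class $C^1$, and any locally
rough $C^1$ interface with a density jump. An unknown real impedance on an
impenetrable surface is determined as well, apart from one exceptional
situation at normal incidence in which uniqueness does fail. We also prove that
a $C^4$ bounded sound-hard obstacle is the only obstacle in some $C^1$
neighbourhood of itself that produces its far-field pattern for a given plane
wave. The results hold at every frequency. The proofs treat the gap between two
candidate surfaces as a bounded scatterer and show that the real and imaginary
parts of one wave cannot both be trapped in a thin gap that closes.
\end{abstract}

\section{Introduction}

In radar, sonar and optical metrology an unknown surface is often illuminated
only once. Whether a single incident wave at a single frequency determines the
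scatterer is known as Schiffer's problem \cite{CK}. We consider this question
in the plane for sound-hard surfaces, for surfaces with a real impedance, and
for interfaces across which the normal derivative jumps. The last model covers
two fluids of different densities, and two dielectrics in TM polarization.

Two geometries will be studied. The first is a locally rough surface, which is
flat outside a bounded set. Its forward problem has been analysed by variational
and integral equation methods; see \cite{BHY,Kr,QZZ}. The second is a bounded
obstacle, for which we refer to \cite{CK}. All media are lossless.

Much of what is known about the inverse problem concerns the Dirichlet
condition. Colton and Sleeman \cite{CS} proved that one plane wave determines a
sufficiently small sound-soft obstacle. Stefanov and Uhlmann \cite{SU} proved
local uniqueness near any smooth sound-soft obstacle, at any frequency. Both
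proofs use the fact that a domain of small area has a large first Dirichlet
eigenvalue. Nothing similar holds for Neumann eigenvalues, and as far as we know
no counterpart of \cite{SU} is available for sound-hard obstacles. The
linearized problem with an impedance condition is discussed in \cite{HK}.
Polygons and polyhedra can be treated by reflection \cite{AR,EY,LZ}, and recent
accounts of the problem are given in \cite{DLT,LLO}. For unbounded surfaces,
infinitely many point sources determine a rough interface \cite{LuZ,YLZ}, and
local perturbations of an impedance half-space are studied through the
scattering matrix in \cite{Wa}. With one wave, uniqueness is known for
sound-soft surfaces in a lossy medium \cite{CR}, for polyhedral local
perturbations \cite{ZHY}, and for rectangular gratings in TM polarization
\cite{XH}. We know of no single-wave result for general smooth sound-hard
surfaces or TM interfaces in lossless media.

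In this paper we prove two such results. Theorem \ref{thm:rough} gives global
uniqueness for locally rough surfaces of class $C^1$. The surface may have
overhangs, may carry an unknown real impedance, and may be accompanied by
unknown objects which do not touch it. Theorem \ref{thm:local} gives local
uniqueness for bounded sound-hard obstacles, and is thus the planar Neumann
counterpart of \cite{SU}.

A related construction is due to Li, Yang and Zhang \cite{LYZ}. They compare a
locally rough interface with a reference interface, so that the region between
the two acts as a bounded scatterer and carries an interior transmission
problem. They use this to justify a sampling method with infinitely many
sources, assuming that the interior problem has no nontrivial solution. We compare
two competing surfaces. Equality of the data then produces a
nontrivial solution of the interior problem, and we have to exclude it without
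any assumption on the frequency. Thinness of the gap does not suffice, since
even a cusp can carry a real solution (Example 3). However, an outgoing wave
supplies two independent real solutions. If a thin gap is magnified to a strip,
these must converge to functions spanning $\{1,y_1\}$, whose Wronskian is not
zero. On the other hand, the Wronskian measures the energy flux along the gap,
and this flux vanishes if the gap closes anywhere.

Several tools come from elsewhere. Two independent solutions were used in
\cite{Ba,PP} to identify an unknown Robin boundary for the Laplace equation.
Blow-up arguments for non-scattering problems appear in \cite{KSS,SS}. Our
doubling inequality is a version of known consequences of the quasiconformal
representation of planar solutions \cite{Al,AE,AM}.

Section \ref{sec2} formulates the scattering problems. Section \ref{sec3}
analyses thin gaps and proves the uniqueness theorems. Section \ref{sec4} gives
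examples which show the role of the hypotheses.

\section{The mathematical model}\label{sec2}

Let $\Om_-\subset\R^2$ be an open set of class $C^1$ which agrees with
$\{x_2<0\}$ outside a bounded set and has a connected boundary $\G$. Put
$\Om_+:=\R^2\setminus\ov{\Om_-}$, and let $\nu$ be the unit normal pointing into
$\Om_-$. Let $\la\in L^\infty(\G)$ be real-valued with compact support. In
$\Om_+$ we set $a=1$ and $\kappa=\kappa_+>0$. We distinguish two cases.
\begin{itemize}
\item[(I)] The surface is impenetrable. The field lives in $G:=\Om_+$, and we
put $a_-:=0$.
\item[(P)] The surface is penetrable. The field lives in $G:=\R^2$, and in
$\Om_-$ we have $a=a_->0$ and $\kappa=\kappa_->0$, where $a_-\ne1$.
\end{itemize}
The constants $a_-$ and $\kappa_\pm$ are known. The total field $u$ satisfies
\begin{equation}\label{weak}
\int_G a\,(\nabla u\cdot\nabla\varphi-\kappa^2u\varphi)\dd x
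=\int_\G\la u\varphi\dd s .
\end{equation}
In case (I) this is the Helmholtz equation with $\pa_\nu u=\la u$ on $\G$, and
$\la=0$ gives the sound-hard surface. In case (P) the conditions on $\G$ are
$u^+=u^-$ and $\pa_\nu u^+-a_-\pa_\nu u^-=\la u$.

The incident wave is either the point source
$\Phi(\cdot,z)=\frac{\ii}{4}H_0^{(1)}(\kappa_+|\cdot-z|)$ or the plane wave
$e^{\ii(\xi x_1-\beta x_2)}$, where $\xi^2+\beta^2=\kappa_+^2$ and $\beta>0$. We
allow a compact set $\mathcal O$, disjoint from $\G$, on which nothing is
assumed. Thus $u$ is locally in $H^1$ up to $\G$, away from $\mathcal O$ and
$z$, and (\ref{weak}) is required for all $\varphi\in C_c^\infty(\R^2)$
supported away from $\mathcal O$ and $z$. For a point source, $u-\Phi(\cdot,z)$
is smooth near $z$, and we put $v:=u$. For a plane wave we put $v:=u-u^0$, where
$u^0$ is the total field of the flat surface with $\la=0$. For $x_2>0$,
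\begin{equation}\label{flat}
u^0=e^{\ii\xi x_1}\big(e^{-\ii\beta x_2}+\mathsf R\,e^{\ii\beta x_2}\big).
\end{equation}
Here $\mathsf R=1$ in case (I). In case (P) with $\xi=0$ we have
$\mathsf R=(\kappa_+-a_-\kappa_-)/(\kappa_++a_-\kappa_-)$, so $|\mathsf R|<1$.
The radiation condition is
\begin{equation}\label{rad}
\lim_{|x|\to\infty}v(x)=0,\qquad
\lim_{R\to\infty}\int_{G\cap\{|x|=R\}}|\pa_rv-\ii\kappa v|^2\dd s=0 .
\end{equation}
Our results apply to any solutions, so the solvability of the forward problem
will not be needed.

We write $B_r(x)$ for open discs, and $B_r:=B_r(0)$. Choose $M$ and $H$ so that,
for the configurations being compared, the perturbation of $\Om_-$, the support
of $\la$, the set $\mathcal O$ and the point $z$ lie in $B_M$, and
$\G\cup\mathcal O\subset\{x_2\le H\}$. We assume $z_2>H$. The field is measured
on
\[
\Sigma:=\{(x_1,h):|x_1|<\ell\}\setminus\{z\},\qquad h>H,\quad\ell>0 .
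\]
Put $U:=\big(\{x_2>H\}\cup\{|x|>M,\ x_2>0\}\big)\setminus\{z\}$. This is a
connected subset of $\Om_+$ on which $u$ is real-analytic.

\begin{lemma}\label{lem:data}
Let $u_1,u_2$ be the total fields of two configurations for the same incident
wave. If $u_1=u_2$ on $\Sigma$, then $u_1=u_2$ in $U$. In case {\rm(P)}, also
$u_1=u_2$ in $\{|x|>M,\ x_2<0\}$.
\end{lemma}

\begin{proof}
The difference $w:=u_1-u_2$ is analytic in $\{x_2>H\}$, so it vanishes on the
whole line $x_2=h$. Let $S_R:=\{|x|=R,\ x_2>h\}$. Green's formula gives
$\im\int_{S_R}\ov w\,\pa_rw\dd s=0$, and (\ref{rad}) then gives
$\int_{S_R}|w|^2\dd s\to0$. The odd extension of $w$ across $x_2=h$ is therefore
an entire solution of the Helmholtz equation with $\int_{B_R}|w|^2=o(R)$. By the
asymptotics of the Bessel functions, all its Fourier coefficients vanish. Hence
$w=0$ in $U$. In case (P), $w$ has zero Cauchy data on the flat part of the
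interface outside $B_M$, which proves the last assertion.
\end{proof}

We say that $u$ is \emph{essentially real} on an open set if $\re(\zeta u)=0$
there for some $\zeta\in\C\setminus\{0\}$. The next proof uses Rellich's lemma:
a solution of the Helmholtz equation in $\{|x|>M\}$ with
$\int_{|x|=R}(|w|^2+|\pa_rw|^2)\dd s\to0$ vanishes for large $|x|$ \cite{CK}.
The same is true for solutions of the flat two-layered problem in
$\{|x|>M\}$ \cite{Kr}; this version is needed only for a point source in case
(P).

\begin{lemma}\label{lem:real}
If $u$ is essentially real on $U$, then we are in case {\rm(I)}, the incident
wave is the plane wave with $\xi=0$, and $u=2\cos\kappa_+x_2$ in $U$.
\end{lemma}

\begin{proof}
Let $\re(\zeta u)=0$ in $U$. For a point source, the logarithmic singularity at
$z$ forces $\re\zeta=0$, so $u$ is real in $U$. In case (P) it is also real in
$\{|x|>M,\ x_2<0\}$, by uniqueness for the Cauchy problem. For real $u$ we have
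$|\pa_ru-\ii\kappa u|^2=|\pa_ru|^2+\kappa^2|u|^2$. We apply Rellich's lemma,
after an even reflection in case (I), and find that $u=0$ in $U$. This
contradicts the singularity at $z$.

For a plane wave, the trigonometric polynomial $\re(\zeta u^0)$ tends to zero at
infinity in the upper half-plane, and so vanishes there. By (\ref{flat}) this
requires $\xi=0$ and $|\mathsf R|=1$. Thus we are in case (I), with
$u^0=2\cos\kappa_+x_2$ and $\re\zeta=0$. Then $v$ is real in $U$, and it
vanishes by the preceding argument.
\end{proof}

For a bounded obstacle $D$ with connected $C^1$ boundary we use case (I) with
$\Om_-=D$ and $\mathcal O=\emptyset$. The total field is
$u=e^{\ii\kappa_+x\cdot d}+u^{\rm s}$, where $|d|=1$ and $u^{\rm s}$ satisfies
(\ref{rad}). The datum is the far-field pattern $u^\infty$ of $u^{\rm s}$. If two
obstacles give the same pattern, their fields agree in the unbounded component
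of $\R^2\setminus(\ov{D_1}\cup\ov{D_2})$ \cite{CK}. Since $u^{\rm s}\to0$ at
infinity, $u$ is not essentially real on any open set.

\section{The inverse scattering problem}\label{sec3}

We first work in a square $Q:=(-R,R)^2$. A \emph{local solution} is a triple
$(f,\la,u)$ of the following kind. The function $f\in C^1[-R,R]$ satisfies
$|f|\le R/8$ and $|f'|\le1$. Its graph is $\G$, the parts of $Q$ above and below
the graph are $\Om_\pm$, and $G$ is $\Om_+$ in case (I) and $Q$ in case (P). The
function $\la$ is real and bounded, and $u\in H^1(G)\cap L^\infty(G)$ satisfies
(\ref{weak}) for all $\varphi\in C_c^\infty(Q)$.

In case (I) we extend $u$ to $B_{R/2}$ by $u=u\circ T$, where
$T(x):=(x_1,2f(x_1)-x_2)$. Then, in both cases, every function $v=\re(\zeta u)$
solves an equation of the form
\begin{equation}\label{star}
\int\big(\sigma\nabla v\cdot\nabla\varphi+c\cdot\nabla(v\varphi)-bv\varphi\big)\dd x=0
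\qquad\text{for all }\varphi\in C_c^\infty(B_{R/2}).
\end{equation}
Indeed, with $\tilde\la(x_1):=\la\sqrt{1+f'^2}$ we have
$\int_\G\la v\varphi\dd s=-\int_{\Om_+}\tilde\la\,\pa_2(v\varphi)\dd x$. In case
(P) we take $\sigma=aI$, $b=a\kappa^2$ and $c=\tilde\la\,1_{\Om_+}e_2$. In case
(I) we add the identities (\ref{weak}) for $\varphi$ and $\varphi\circ T$. This
gives $\sigma=I$ in $\Om_+$, $\sigma=(DT)^{-1}(DT)^{-\top}$ in $\Om_-$,
$b=\kappa_+^2$ and $c=2\tilde\la\,1_{\Om_+}e_2$. The coefficients are real,
$\sigma$ is symmetric, and
\begin{equation}\label{bounds}
\Lambda^{-1}I\le\sigma\le\Lambda I,\qquad |c|+|b|\le\Lambda,
\end{equation}
where $\Lambda$ depends only on $a_-$, $\kappa_\pm$ and a bound for $|\la|$.

Solutions of (\ref{star}) obey the Caccioppoli inequality and the local
boundedness and H\"older estimates of \cite[Chapter 8]{GT}, with constants
controlled by $\Lambda$. Under the scaling $x=x_0+\delta y$, the coefficients
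$c$ and $b$ are multiplied by $\delta$ and $\delta^2$. We will use the following
consequence.
\begin{itemize}
\item[(C)] Let rescaled solutions, with $\delta\to0$ and fixed $\Lambda$, be
uniformly bounded on each compact subset of $\R^2$, and let their leading
coefficients converge a.e.\ to $\sigma_\infty$. Then a subsequence converges
locally uniformly, and weakly in $H^1_{\rm loc}(\R^2)$, to a solution of
$\dv(\sigma_\infty\nabla V)=0$.
\end{itemize}
The required uniform bounds come from a doubling inequality.

\begin{lemma}\label{lem:doubling}
There are $\rho_0>0$ and $\theta\in(0,1/4)$, depending only on $\Lambda$, with
the following property. Let $\rho\le\rho_0$, and let $v$ be a bounded real
solution of (\ref{star})--(\ref{bounds}) in $B_\rho(x)$ such that
$\sup_{B_\rho(x)}|v|\le N\sup_{B_{\theta\rho}(x)}|v|$. Then
\[
\sup_{B_{2r}(x)}|v|\le C(\Lambda,N)\sup_{B_r(x)}|v|
\qquad\text{for }0<r\le\theta\rho .
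\]
\end{lemma}

\begin{proof}
Rescale $B_\rho(x)$ to $B_1$, so that $c$ and $b$ are $O(\rho)$. For small
$\rho_0$ the form in (\ref{star}) is coercive on $H_0^1(B_1)$, and there is a
solution $w$ with $w-1\in H^1_0(B_1)$. By \cite[Theorem 8.15]{GT},
$\|w-1\|_\infty\le C\rho\le1/2$. Test the equation for $v$ with $w\varphi$, test
the equation for $w$ with $v\varphi$, and subtract. It follows that $q:=v/w$
solves $\dv(w^2\sigma\nabla q)=0$.

Hence $q=p\circ\chi$, where $p$ is real and harmonic in $B_1$, and $\chi$ is a
quasiconformal map of $B_1$ onto itself with $\chi(0)=0$ and distortion
controlled by $\Lambda$; see \cite{AM} and \cite[Chapters 5 and 16]{AIM}. After
reflection in the unit circle, $\chi$ is a quasiconformal map of the plane, and
so it is quasisymmetric \cite[Chapter 3]{AIM}. In particular
\[
|\chi(y)|\le\eta(|y|/|y'|)\,|\chi(y')|\qquad(y'\ne0),
\]
where $\eta$ is increasing, depends only on $\Lambda$, and satisfies
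$\eta(0+)=0$. Choose $\theta<1/4$ with $\eta(2\theta)\le1/4$. Taking $|y'|=1$,
we get $\chi(B_{2\theta})\subset B_{1/4}$.

Let $m(s)$ be the root mean square of $p$ on $|y|=s$, with $m(1):=m(1-)$. The
Fourier series of $p$ shows that $m$ is nondecreasing and that $\log m$ is
convex in $\log s$. By Poisson's formula,
$m(s)\le\sup_{B_s}|p|\le3m(2s)$ for $s\le1/2$. The hypothesis gives
\[
m(1)\le\sup_{B_1}|q|\le3N\sup_{B_\theta}|q|\le9N\,m(1/2).
\]
By convexity, $m(2s)\le9N\,m(s)$ for all $s\le1/2$.

For $r\le\theta$, put $r_-:=\min_{|y|=r}|\chi(y)|$ and
$r_+:=\min\{\eta(2)r_-,1/4\}$. Then $B_{r_-}\subset\chi(B_r)$ and
$\chi(B_{2r})\subset B_{r_+}$. If $2^j\ge2\eta(2)$, we obtain
\[
\sup_{B_{2r}}|q|\le3m(2r_+)\le3(9N)^jm(r_-)\le3(9N)^j\sup_{B_r}|q| .
\]
Since $1/2\le w\le3/2$, the lemma follows.
\end{proof}

Now let $(f_j,\la_j,u_j)$, $j=1,2$, be two local solutions. Write
\[
Q_+:=\{x\in Q:x_2>\max(f_1,f_2)\},\qquad Q_-:=\{x\in Q:x_2<\min(f_1,f_2)\}.
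\]
Both sets are connected, and we call the region between them the \emph{gap}. We
say that the two solutions \emph{match} if $u_1=u_2$ in $Q_+$ and, in case (P),
also in $Q_-$. As in \cite{LYZ}, a matching pair in case (P) solves an interior
transmission problem in the gap. In case (I) it solves a homogeneous Neumann or
Robin problem there. Define the energy currents
\[
J_j:=a_j\im(\ov{u_j}\nabla u_j)\ \text{ in }G_j,\qquad
J_j:=0\ \text{ in }Q\setminus G_j ,
\]
where $a_j$ and $G_j$ are the coefficient and the domain belonging to $f_j$.

\begin{lemma}\label{lem:flux}
For a matching pair there is a constant $\mathcal F$, the flux along the gap,
such that
\[
\int_{-R}^R(J_1-J_2)(x_1,x_2)\cdot e_1\dd x_2=\mathcal F
\qquad\text{for a.e.\ }x_1 .
\]
If $f_1(s)=f_2(s)$ for some $s\in(-R,R)$, then $\mathcal F=0$.
\end{lemma}

\begin{proof}
Test (\ref{weak}) with $\ov{u_j}\varphi$, where $\varphi$ is real, and take the
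imaginary part. Since $\la_j$ is real, this gives $\dv J_j=0$ in $Q$. The field
$J:=J_1-J_2$ lies in $L^2(Q)$, so $J=(\pa_2\Psi,-\pa_1\Psi)$ for some
$\Psi\in H^1(Q)$. As $J=0$ in $Q_\pm$, the function $\Psi$ takes constant values
$\Psi_\pm$ there. The first assertion holds with $\mathcal F=\Psi_+-\Psi_-$. By
the Cauchy--Schwarz inequality,
\[
\mathcal F^2\le|f_1-f_2|(x_1)\int_{-R}^R|J(x_1,x_2)|^2\dd x_2
\qquad\text{for a.e.\ }x_1 .
\]
If $\mathcal F\ne0$, then $1/|f_1-f_2|$ is integrable. This is impossible when
the Lipschitz function $f_1-f_2$ has a zero.
\end{proof}

The next theorem is the central step. It excludes thin gaps without flux. We
state it for sequences, so that it covers both a cusp between two fixed surfaces
and a family of surfaces converging to a given one. Let
$\mathcal K:=\{x\in Q:x_2>|x_1|\}$.

\begin{theorem}\label{thm:gap}
For each $n$, let $(f^n_j,\la^n_j,u^n_j)$, $j=1,2$, be a matching pair of local
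solutions in $Q$ with flux $\mathcal F=0$. Assume that
\begin{itemize}
\item[\rm(a)] $|\la_j^n|$ and $|u_j^n|$ are bounded independently of $n$;
\item[\rm(b)] $f_j^n\to f_j$ in $C^1[-R,R]$, where $f_j(0)=f_j'(0)=0$;
\item[\rm(c)] there is an analytic function $u_*$ on $\mathcal K$, not
essentially real, such that on each compact subset of $\mathcal K$ we have
$u_1^n=u_2^n=u_*$ for all large $n$.
\end{itemize}
Then there is no sequence $s_n\to0$ with $f_1^n(s_n)\ne f_2^n(s_n)$ for all $n$.
\end{theorem}

\begin{proof}
Suppose that such a sequence exists. After passing to a subsequence and
exchanging the indices if necessary, we may assume that
$\delta_n:=f_2^n(s_n)-f_1^n(s_n)>0$. By (b), $\delta_n\to0$ and
$x_n:=(s_n,f_1^n(s_n))\to0$.

\emph{Step 1: uniform doubling.} By (a), the bounds (\ref{bounds}) hold with a
fixed $\Lambda$. Put $\rho:=\min\{\rho_0,R/4\}$, and fix a closed disc
$B'\subset\mathcal K\cap B_{\theta\rho/2}$. By (c) and analyticity,
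$\sup_{B'}|\re(\zeta u_*)|$ is positive for $|\zeta|=1$, and by compactness it is
bounded below. If $|x|\le\theta\rho/2$, then $B'\subset B_{\theta\rho}(x)$. Thus
Lemma \ref{lem:doubling} applies with a fixed $N$. For all large $n$, all
$\zeta\in\C$ and $j=1,2$, we get
\begin{equation}\label{unif}
\sup_{B_{2r}(x)}|\re(\zeta u_j^n)|\le C\sup_{B_r(x)}|\re(\zeta u_j^n)|
\qquad\text{for }|x|\le\theta\rho/2,\ r\le\theta\rho .
\end{equation}

\emph{Step 2: magnification of the gap.} Write $x=x_n+\delta_ny$. By (b), the
rescaled graphs of $f_1^n$ and $f_2^n$ converge in $C^1_{\rm loc}$ to the lines
$y_2=0$ and $y_2=1$. For large $n$, the disc $B_*:=B_1(3e_2)$ lies above both.
By (c) and analyticity in $Q_+$, the real and imaginary parts of $u_1^n$ are
linearly independent on $x_n+\delta_nB_*$. We can therefore choose
$\zeta_n,\zeta_n'\in\C$ so that, with
\[
V_j^n(y):=\re\big(\zeta_nu_j^n(x_n+\delta_ny)\big),\qquad
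W_j^n(y):=\re\big(\zeta'_nu_j^n(x_n+\delta_ny)\big),
\]
the functions $V_1^n$ and $W_1^n$ are orthonormal in $L^2(B_*)$. On $B_*$ we have
$V_2^n=V_1^n$ and $W_2^n=W_1^n$. Interior estimates bound all four functions on
$B_{1/2}(3e_2)$. Iterating (\ref{unif}) at the centre $x_n+3\delta_ne_2$, we
find $C$ and $\mu$ independent of $n$ such that
\[
\sup_{B_L(3e_2)}\big(|V_j^n|+|W_j^n|\big)\le CL^\mu
\qquad\text{for }1\le L\le\theta\rho/\delta_n .
\]
By (C), along a subsequence $V_j^n\to V_j$ and $W_j^n\to W_j$, locally uniformly
and weakly in $H^1_{\rm loc}(\R^2)$. The limits have polynomial growth, and
$V_1,W_1$ are orthonormal in $L^2(B_*)$.

\emph{Step 3: the limits are affine.} We claim that $V_1=V_2$ in the strip
$S:=\{0<y_2<1\}$, and that $V_1$ is an affine function of $y_1$ in $\{y_2>0\}$.
The same will then hold for $W_1$ and $W_2$. Note that an entire harmonic
function of polynomial growth is a polynomial. If it is also periodic in $y_2$,
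it is independent of $y_2$, and hence affine in $y_1$.

In case (I) we have $\sigma_\infty=I$, so $V_1$ and $V_2$ are entire harmonic
functions. They agree for $y_2>1$, and hence everywhere. By construction, $V_1$
is even about $y_2=0$ and $V_2$ is even about $y_2=1$. Thus $V_1$ is periodic in
$y_2$, which proves the claim.

In case (P), $V_1$ and $V_2$ solve the static transmission problems with the
flat interfaces $y_2=0$ and $y_2=1$, respectively, and they agree outside $S$.
They are harmonic in $S$ and smooth in $\ov S$. Their traces from within $S$
satisfy
\[
V_1=V_2,\qquad \pa_2V_1=a_-\pa_2V_2\qquad\text{on }\pa S .
\]
Repeated odd reflection extends $V_1-V_2$ from $S$ to an entire harmonic
function of polynomial growth which is periodic in $y_2$. It vanishes on
$\pa S$, so it is zero. Since $a_-\ne1$, the second condition now gives
$\pa_2V_1=0$ on $\pa S$. By repeated even reflection, $V_1$ is affine in $y_1$
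on $S$, and by analyticity on $\{y_2>0\}$. The claim is proved.

As $V_1$ and $W_1$ are linearly independent on $B_*$, their Wronskian
$\omega:=V_1\pa_1W_1-W_1\pa_1V_1$ is a nonzero constant in $\{y_2>0\}$.

\emph{Step 4: the flux.} The field $V_j^n\nabla W_j^n-W_j^n\nabla V_j^n$ is a
constant multiple of the rescaled field $\im(\ov{u_j^n}\nabla u_j^n)$, and the
constant is the same for $j=1,2$. Let $S_n$ be the rescaled gap, and let
$\psi\in C_c^\infty(\R)$ have integral one. Over the support of $\psi$, for
large $n$, the first configuration has $a=1$ in $S_n$ and the second has
$a=a_-$. Since $\mathcal F=0$,
\[
\int_{S_n}\psi(y_1)\Big[(V_1^n\pa_1W_1^n-W_1^n\pa_1V_1^n)
-a_-(V_2^n\pa_1W_2^n-W_2^n\pa_1V_2^n)\Big]\dd y=0 .
\]
In each product the first factor converges locally uniformly and the second
weakly in $L^2_{\rm loc}$. Moreover $1_{S_n}\to1_S$ a.e. In the limit we obtain
$(1-a_-)\,\omega=0$, which is a contradiction.
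\end{proof}

We can now continue the coincidence of two surfaces along the whole of them.
Let $(\G_j,\la_j,u_j)$, $j=1,2$, be two configurations as in Section \ref{sec2},
both locally rough or both bounded. A point of $\G_1$ is called \emph{common} if
it has a neighbourhood in which the two sets $\Om_-$ agree and $u_1=u_2$, and on
whose part in $\Om_+$ the field $u_1$ is not essentially real.

\begin{theorem}\label{thm:cont}
If there is a common point, then $\G_1=\G_2$. In case {\rm(I)}, also
$\la_1=\la_2$ a.e.
\end{theorem}

\begin{proof}
The set of common points is open in $\G_1$. Let $x_0$ belong to its closure.
Then $x_0\in\G_1\cap\G_2$, and the normals agree at $x_0$ by continuity. Choose
coordinates with origin $x_0$ and $\nu(x_0)=-e_2$. In a small square $Q$ the two
configurations are local solutions, with $f_j(0)=f_j'(0)=0$.

The square contains a common point. Hence $u_1=u_2$ on an open subset of $Q_+$
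and, in case (P), on an open subset of $Q_-$. By analyticity the two solutions
match, and $u_1$ is not essentially real on any open subset of $Q_+$. Lemma
\ref{lem:flux} gives $\mathcal F=0$. We apply Theorem \ref{thm:gap} to the
constant sequence, with $u_*=u_1$, and find that $f_1=f_2$ near $0$. Thus $x_0$
is common. Since $\G_1$ is connected, all its points are common. Then $\G_1$ is
an open and closed subset of the connected curve $\G_2$, so $\G_1=\G_2=:\G$.

In case (I), subtracting the two identities (\ref{weak}) gives
$(\la_1-\la_2)u_1=0$ a.e.\ on $\G$. It remains to show that
$Z:=\{x\in\G:u_1(x)=0\}$ has zero length. Otherwise, take coordinates as above
at a density point of $Z$, and let $v$ be the reflected extension of $\re u_1$.
It does not vanish identically near $0$, so Lemma \ref{lem:doubling} applies at
$0$ with some finite $N$. By (C), the functions
$v(\delta y)/\sup_{B_\delta}|v|$ converge along a sequence $\delta\to0$ to an
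entire harmonic function $V$. This function is even in $y_2$ and satisfies
$\sup_{B_1}|V|=1$. As $0$ is a density point of $Z$, it also vanishes on
$y_2=0$. So $V$ has zero Cauchy data on this line, a contradiction.
\end{proof}

Our first main result follows.

\begin{theorem}\label{thm:rough}
Let $u_1,u_2$ be the total fields of two locally rough configurations
$(\G_j,\la_j,\mathcal O_j)$ of class $C^1$, both of type {\rm(I)} or both of
type {\rm(P)}, for the same plane wave or point source. Assume that $u_1=u_2$ on
$\Sigma$.
\begin{itemize}
\item[\rm1)] In case {\rm(P)}, $\G_1=\G_2$.
\item[\rm2)] In case {\rm(I)}, $\G_1=\G_2$ and $\la_1=\la_2$, unless the
incident wave is the plane wave with $\xi=0$ and $u_1=2\cos\kappa_+x_2$ on
$\Sigma$.
\item[\rm3)] If both surfaces are sound-hard, then $\G_1=\G_2$ without
exception.
\end{itemize}
\end{theorem}

\begin{proof}
Outside the exceptional situation in 2), Lemma \ref{lem:real} shows that $u_1$
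is not essentially real on $U$, and hence on no open subset of $U$. By Lemma
\ref{lem:data}, every point of $\G_1$ with $|x|>M$ is common. Theorem
\ref{thm:cont} now gives 1) and 2).

For 3), only the exceptional situation remains. Comparing with the flat surface
in Lemma \ref{lem:data}, we get $u_j=2\cos\kappa_+x_2$ in $U$. By analytic
continuation along the connected curve $\G_j$, this identity holds in a
one-sided neighbourhood of $\G_j$. The Neumann condition becomes
$\nu_2\sin\kappa_+x_2=0$ on $\G_j$. The set
$\{x\in\G_j:x_2=0,\ |\nu_2|=1\}$ is nonempty and closed. It is also open,
because near its points $\nu_2\ne0$, which forces $x_2=0$. Hence both surfaces
are the line $x_2=0$.
\end{proof}

For bounded obstacles the same argument shows that two different boundaries with
the same data cannot be tangent at a point that is accessible from outside.

\begin{corollary}\label{cor}
Let $D_1,D_2$ be bounded obstacles with connected $C^1$ boundaries and real
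impedances $\la_1,\la_2$, which have the same far-field pattern for one plane
wave. Suppose that they share a boundary point and the outer normal at that
point, and that a short open segment of this normal issuing from the point lies
in the unbounded component of $\R^2\setminus(\ov{D_1}\cup\ov{D_2})$. Then
$D_1=D_2$ and $\la_1=\la_2$.
\end{corollary}

\begin{proof}
In a small square centred at the point, $Q_+$ lies in the unbounded component,
so the two fields match. By Lemma \ref{lem:flux} and Theorem \ref{thm:gap}, the
point is common. Apply Theorem \ref{thm:cont}.
\end{proof}

We turn to local uniqueness. Let $D$ be a bounded domain with connected boundary
of class $C^4$. Let $\gamma(s)$ be an arc length parametrization of $\pa D$, with
outer normal $n(s)$ and curvature $K(s)$, positive for a circle. Near $\pa D$ we
use the coordinates $x=\gamma(s)+\tau n(s)$. For small $t\in C^1(\pa D)$, let
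$D_t$ be the domain bounded by the curve $\tau=t(s)$.

\begin{theorem}\label{thm:local}
Let $D$ be as above, and fix $\kappa_+>0$ and an incident direction $d$. There
is $\varepsilon>0$ with the following property. If $\|t\|_{C^1}<\varepsilon$ and
the sound-hard obstacles $D_t$ and $D$ have the same far-field pattern, then
$D_t=D$.
\end{theorem}

\begin{proof}
Suppose not. Then there are $t_m\not\equiv0$ with $\|t_m\|_{C^1}\to0$ such that
the total fields $u^m$ of $D_{t_m}$ and $u$ of $D$ have the same far-field
pattern. Thus $u^m=u$ in the connected set
$\R^2\setminus(\ov D\cup\ov{D_{t_m}})$. After passing to a subsequence, either
every $t_m$ has a zero, or all are positive, or all are negative.

\emph{Case 1: every $t_m$ has a zero.} We first bound $u^m$. Fix a small
$\eta>0$ and a cut-off $\phi(\tau)$ which equals $1$ for $\tau\le\eta/2$ and $0$
for $\tau\ge\eta$. Testing (\ref{weak}) with $\phi^2\ov{u^m}$ gives, for large
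$m$,
\[
\int|\nabla(\phi u^m)|^2=\kappa_+^2\int|\phi u^m|^2+\int|\nabla\phi|^2|u|^2 ,
\]
where the integrals are over $\{t_m<\tau<\eta\}$. Poincar\'e's inequality along
the normals gives $\int|\phi u^m|^2\le C\eta^2\int|\nabla(\phi u^m)|^2$. If
$\eta$ is small enough, the functions $\phi u^m$ are therefore bounded in $H^1$.
By local boundedness for (\ref{star}), the $u^m$ are uniformly bounded near
$\pa D$.

Choose $p_m\in\pa D_{t_m}\setminus\pa D$. We may assume that $p_m\to p\in\pa D$.
In a small square $Q$ centred at $p$, with $e_2$ the outer normal there, $u$ and
$u^m$ form a matching pair for large $m$. Conditions (a)--(c) of Theorem
\ref{thm:gap} hold with $u_*=u$. The abscissae of the points $p_m$ tend to zero,
and the two graphs differ at these abscissae.

It remains to check that the flux vanishes. The difference of the two energy
currents, each extended by zero into its obstacle, is divergence free in $\R^2$
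and supported in the gap. Its stream function $\Psi$ is constant on each of the
connected sets $\R^2\setminus(\ov D\cup\ov{D_{t_m}})$ and $D\cap D_{t_m}$. In
any square of the above kind, the flux is the difference of these two constants.
Lemma \ref{lem:flux}, applied in a square centred at a point where the two
boundaries meet, shows that the difference is zero. This contradicts Theorem
\ref{thm:gap}.

\emph{Case 2: the functions $t_m$ have a fixed strict sign.} If they are
positive, put $w:=u$. By elliptic regularity, $w$ is of class $C^3$ up to
$\pa D$. If they are negative, put $w:=u^1$. For large $m$ we then have
$\ov{D_{t_1}}\subset D_{t_m}$, so $w$ is analytic near $\pa D$, equals $u^m$
outside $D_{t_m}$, and equals $u$ outside $D$.

In both situations $w$ solves the Helmholtz equation and is of class $C^3$ in a
closed one-sided collar of $\pa D$. For large $m$ this collar contains
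$\pa D_{t_m}$, and the normal derivative of $w$ vanishes on $\pa D$ and on
$\pa D_{t_m}$. On these curves the gradients of $\re w$ and $\im w$ are
tangential, hence parallel. Consequently
\begin{equation}\label{jac}
\im\big(\ov{\pa_sw}\,\pa_\tau w\big)(s,t_m(s))=0
\qquad\text{for all $s$ and all large $m$}.
\end{equation}
Put $w_k(s):=\pa_\tau^kw(s,0)$, so that $w_1=0$. Taylor's formula gives
\[
\im\big(\ov{\pa_sw}\,\pa_\tau w\big)
=\im(\ov{w_0'}\,w_2)\,\tau+\tfrac12\im(\ov{w_0'}\,w_3)\,\tau^2+o(\tau^2).
\]
Since $0\ne t_m(s)\to0$, (\ref{jac}) implies
\begin{equation}\label{two}
\im(\ov{w_0'}\,w_2)=\im(\ov{w_0'}\,w_3)=0 .
\end{equation}
With $g:=1+K\tau$, the Helmholtz equation reads
\[
\pa_\tau^2w+Kg^{-1}\pa_\tau w+g^{-1}\pa_s(g^{-1}\pa_sw)+\kappa_+^2w=0 .
\]
Evaluating this equation and its $\tau$-derivative at $\tau=0$, we find
\[
w_2=-w_0''-\kappa_+^2w_0,\qquad w_3=-Kw_2+2Kw_0''+K'w_0' .
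\]
The first identity in (\ref{two}) yields
$\im(\ov{w_0'}w_0'')=\kappa_+^2\im(\ov{w_0}w_0')$. The second then yields
\[
K\,\im(\ov{w_0}\,w_0')=0\qquad\text{on }\pa D .
\]
A closed curve contains an arc on which $K\ne0$. The trace $w_0=u|_{\pa D}$
cannot vanish on the whole arc, since otherwise $u$ would have zero Cauchy data
there. On a subarc, therefore, $w_0$ is nonzero and has constant argument. For a
suitable $\zeta\ne0$, the function $\re(\zeta u)$ has zero Cauchy data on this
subarc, and so vanishes identically. Thus $u$ is essentially real, which is
impossible.
\end{proof}

\section{Examples}\label{sec4}

The following explicit examples show where the hypotheses enter.

\medskip\noindent\textbf{Example 1.} The exception in Theorem \ref{thm:rough}
cannot be removed. Let $\G$ be any locally rough $C^1$ surface contained in
$\{|x_2|<\pi/(2\kappa_+)\}$, and put $\la:=-\kappa_+\nu_2\tan\kappa_+x_2$. This
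function is real, bounded and compactly supported, and $u=2\cos\kappa_+x_2$
satisfies $\pa_\nu u=\la u$ on $\G$. At normal incidence all these surfaces give
the same data as the flat sound-hard surface.

\medskip\noindent\textbf{Example 2.} The impedance must be real. For any
direction of incidence, $u^0=2e^{\ii\xi x_1}\cos\beta x_2$ has no zeros in
$\{|x_2|<\pi/(2\beta)\}$. Every locally rough surface in this strip, with the
complex impedance $\la:=\pa_\nu u^0/u^0$, has the total field $u^0$.

\medskip\noindent\textbf{Example 3.} Theorem \ref{thm:gap} is false for real
fields. Let $\kappa_+=1$ and $u=\cos x_1+2\cos x_2$. Put $f_1:=0$, and put
$f_2(x_1):=0$ for $x_1\le0$ and
\[
f_2(x_1):=2\arctan\big(\tan^2(x_1/2)\big)\qquad\text{for small }x_1>0 .
\]
Then $f_2'\sin x_1=2\sin f_2$, so $u$ satisfies the Neumann condition on both
graphs. The two sound-hard curves share an arc and separate in a cusp. Thus the
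radiation condition, used through Lemma \ref{lem:real}, is an essential part of
the proof.

\medskip\noindent\textbf{Example 4.} Theorem \ref{thm:gap} has no direct
analogue in three dimensions. The field $e^{\ii\kappa_+x_3}$ is not essentially
real, and it satisfies the Neumann condition on every cylinder $x_2=f(x_1)$. In
this case the energy flows parallel to the edge of the gap.

\section{Conclusion}

We have shown that one incident wave determines a planar locally rough surface
of class $C^1$ under sound-hard or TM transmission conditions, and also under a
real impedance condition apart from the situation of Example 1. We have also
shown that one far-field pattern determines a smooth bounded sound-hard obstacle
locally. Both results rest on comparing two surfaces through the region between
them, and on the vanishing of the energy flux along a gap that closes. The
argument does not give global uniqueness for bounded obstacles, whose boundaries
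may cross at a positive angle or be disjoint, and it does not cover surfaces
with corners. In view of Example 4, the three-dimensional problem will require a
different idea.

\end{document}
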